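\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\renewcommand{\setminus}{{\smallsetminus}}
\newcommand{\bdy}{{\partial}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ahat}{\hat{a}}
\newcommand{\that}{\hat{t}}
\newcommand{\mhat}{\hat{m}}
\newcommand{\Bhat}{\hat{B}}
\newcommand{\Dhat}{\hat{D}}
\newcommand{\ncl}[1]{\langle\!\langle #1 \rangle\!\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem*{define}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}

\begin{document}

\title{Symmetries of Knots That Preserve Unknotting Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

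\begin{abstract}
Futer proved that an unknotting tunnel fixed pointwise by a strong
inversion is the upper or lower tunnel of a two-bridge knot. We
strengthen this theorem in two ways. First, we allow any number of
tunnels, arranged in a tree, and assume only an algebraic symmetry: the
tree comes from a bridge position if and only if automorphisms of the
fundamental group of the exterior permute the meridians transitively.
Second, we drop the unknotting hypothesis, and determine exactly when the
union of a knot with an arc fixed by a strong inversion has an exterior
with compressible boundary. For hyperbolic knots, only the upper and
lower tunnels of two-bridge knots occur.
\end{abstract}

\maketitle

\section{Introduction}

An arc $\tau$ that meets a knot $K \subset S^3$ in its two endpoints is
an {\em unknotting tunnel} if the exterior $E(K \cup \tau)$ is a
handlebody. Adams \cite{adams} asked whether a tunnel of a hyperbolic
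knot must be isotopic to a geodesic. He answered the corresponding
question for two-component links by placing the tunnel in the fixed set
of an involution. There is a generic answer for one-cusped manifolds, due
to Cooper, Futer, and Purcell \cite{cfp}, but to our knowledge the
question is still open; see \cite{elzenaar} for recent work.

Futer \cite{futer} found the limit of the involution method for knots. He
showed that the tunnels lying on the axis of a strong inversion are
exactly the upper and lower tunnels of two-bridge knots. Cho and
McCullough \cite[Section 11]{cm} later recovered this from their
classification of tunnels, and did without the assumption of finite
order: it is enough that an orientation-preserving homeomorphism of $S^3$
preserve $\tau$ and exchange the two arcs of $K \setminus \tau$. Both
results concern a single tunnel, a homeomorphism, and a handlebody. We
show that each of these three hypotheses can be relaxed.

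Let $L \subset S^3$ be a knot or link. An {\em unknotting tree} for $L$
is an embedded tree $T$, meeting $L$ exactly in its $n \geq 2$ leaves,
such that $E(L \cup T)$ is a handlebody. When $n=2$, this is a tunnel.
Any system of $n-1$ tunnels for a knot can be slid into such a tree. The
leaves cut $L$ into $n$ arcs. We call $T$ a {\em bridge tree} if these
arcs form a trivial tangle outside a regular neighborhood $N(T)$. Then
$\bdy N(T)$ is an $n$-bridge sphere for $L$, and $T$ joins the $n$ upper
bridges. In particular, a bridge tree with two leaves is an upper or
lower tunnel of a two-bridge presentation.

\begin{theorem}\label{main}
Let $T$ be an unknotting tree for $L$, with $n$ leaves. Let $m_1, \ldots,
m_n \subset \bdy E(L \cup T)$ be meridians of the $n$ arcs of $L
\setminus T$. Then the following are equivalent:
\begin{enumerate}
\item $T$ is a bridge tree.
\item The homeomorphisms of $E(L \cup T)$ that permute the curves $m_i$
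act transitively on them.
\item The automorphisms of $\pi_1 E(L \cup T)$ that permute the conjugacy
classes of the subgroups $\langle m_i \rangle$ act transitively on these
classes.
\end{enumerate}
\end{theorem}

Even for $n=2$, hypothesis (3) asks for less than the theorems quoted
above. The next statement is the direct generalization of Futer's.

\begin{corollary}\label{inversions}
Let $K$ be a knot with an unknotting tree $T$ that has $n$ leaves.
Suppose that each leaf is fixed by some strong inversion of $K$ that
preserves $T$. Then $T$ is a bridge tree, and $K$ has bridge number at
most $n$.
\end{corollary}

Our second theorem returns to a single arc and a single involution, and
replaces the handlebody by any manifold with compressible boundary.

\begin{theorem}\label{compress}
Let $K$ be a non-trivial knot, and let $\tau$ be one of the two arcs into
which $K$ cuts the axis of a strong inversion $\psi$. Then $E(K \cup
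\tau)$ has compressible boundary if and only if one of the following
holds:
\begin{enumerate}
\item $K$ is a two-bridge knot and $\tau$ is its upper or lower tunnel.
\item The two arcs of $K$ in the ball $E(\tau)$ are knotted, and are
separated by a disk.
\item These two arcs are knotted, and are opposite sides of a band that
has its other sides on $\bdy E(\tau)$ and that $\psi$ rotates by half a
turn.
\end{enumerate}
In case $(2)$ the knot is composite, and in case $(3)$ it is a satellite.
Thus, for a hyperbolic knot or a torus knot, either $(1)$ holds or $\pi_1
E(K \cup \tau)$ is freely indecomposable.
\end{theorem}

The exterior is not a handlebody in cases (2) and (3), so Theorem
\ref{compress} also contains the classification in \cite{futer}. A
version for rotations of any order is given in Theorem \ref{cyclic}.
Neither of our theorems settles Adams' question.

The idea of passing to the quotient, and studying it with equivariant
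disks, comes from \cite{futer}. That paper finishes with the planarity
criterion of Scharlemann and Thompson \cite{st}. We use instead a theorem
of Magnus on normal closures in free groups, which handles all finite
groups at once. To get from condition (3) of Theorem \ref{main} to a
finite group, we use the characteristic submanifold and Mostow--Prasad
rigidity. In work related to Theorem \ref{compress}, Ichihara and
Ushijima \cite{iu} study essential tori in the exterior of a knot
together with the entire axis of a strong inversion.

\section{Tangles and Their Symmetries}

\begin{notation}
Manifolds and group actions are smooth. We write $N(X)$ for an open
regular neighborhood of $X$, chosen invariant when a finite group acts,
and $E(X)$ for its complement in the ambient manifold.
\end{notation}

\begin{define}
A {\em tangle} $(B,t)$ is a $3$-ball $B$ containing disjoint, properly
embedded arcs $t = t_1 \cup \cdots \cup t_n$, called {\em strings}. The
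boundary of $E(t)$ is the union of the planar surface $S = E(t) \cap \bdy
B$ and of $P = P_1 \cup \cdots \cup P_n$, where $P_i$ is an annulus
around $t_i$. The core $m_i$ of $P_i$ is the {\em meridian} of $t_i$. A
string is {\em knotted} if its own exterior in $B$ is not a solid torus.
The tangle is
\begin{itemize}
\item {\em trivial} if the strings are parallel into $\bdy B$ along
disjoint disks;
\item {\em free} if $E(t)$ is a handlebody;
\item {\em split} if some disk in $B \setminus t$ has strings on both
sides, or equivalently if $S$ is compressible in $E(t)$;
\item {\em totally split} if disjoint disks in $B \setminus t$ cut $B$
into balls that each contain at most one string.
\end{itemize}
\end{define}

The manifold $E(t)$ is irreducible, and the meridians form a basis of
$H_1(E(t))$. Recall that a compact, orientable, irreducible $3$-manifold
with non-empty boundary and free fundamental group is a handlebody.
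Hence, when a handlebody is cut along disks or incompressible annuli, the
pieces are handlebodies. It follows that a free, totally split tangle is
trivial.

\begin{define}
Let $\Aut(t)$ be the group of automorphisms of $\pi_1 E(t)$ that permute
the conjugacy classes of $\langle m_1 \rangle, \ldots, \langle m_n
\rangle$. The tangle is {\em homogeneous} if $\Aut(t)$ acts transitively
on these classes.
\end{define}

We will recognize split tangles by the following standard relative form
of Kneser's conjecture.

\begin{lemma}\label{kneser}
Suppose that $\pi_1 E(t) = A * A'$, where both factors are non-trivial
and every meridian is conjugate into one of them. Then $t$ is split.
\end{lemma}

\begin{proof}
Join a $K(A,1)$ to a $K(A',1)$ by an edge with midpoint $y$. The given
isomorphism is induced by a map from $E(t)$ to this space, and the
hypothesis lets us keep the image of $P$ away from $y$. By homotopies
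supported in the interior of $E(t)$, we can make the preimage of $y$ a
$\pi_1$-injective surface without spheres. It is then a union of disks
with boundary in $S$. If all of these disks were parallel into $S$, the
whole group would be conjugate into one factor. So one of them compresses
$S$.
\end{proof}

\section{Finite Groups Acting on Free Tangles}\label{finite-sec}

This section relies on three known results. The first follows from the
theorem of Dinkelbach and Leeb on $S^3$ by doubling the ball.

\begin{theorem}\cite{dl}\label{linear}
Every action of a finite group on a $3$-ball is conjugate to an
orthogonal action.
\end{theorem}

\begin{theorem}\cite{my, jr}\label{elt}
Let a finite group act on a compact, orientable $3$-manifold $M$ with
connected, compressible boundary. Then there is a non-empty invariant
family of disjoint compressing disks for $\bdy M$. If $M$ is a
handlebody, the family can be chosen to cut $M$ into balls.
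\end{theorem}

For the last sentence, see \cite[Lemma 4.2]{futer} or \cite{mmz}.

\begin{theorem}\cite{magnus}\label{magnus}
If two elements of a free group have the same normal closure, then one is
conjugate to the other or to its inverse.
\end{theorem}

\begin{notation}
Let $B$ be the unit ball, with center $o$. Let $G \subset O(3)$ be a
finite group that contains a non-trivial rotation and no reflections, and
let $\Sigma \subset B$ be the union of its rotation axes. Then $G$ acts
freely on $B \setminus \Sigma$.
\end{notation}

\begin{remark}
Suppose that such a group preserves a tangle $t$ missing $o$, and apply
Theorem \ref{elt} to $E(t)$. After replacing each disk by two parallel
copies, we may assume that the disks miss $o$, and that no element
exchanges the two sides of a disk. The stabilizer of a disk fixes a point
of it, so it is a group of rotations about an axis transverse to the
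disk. An element that fixes a point of a disk must preserve that disk.
Therefore each disk either misses $\Sigma$ and has trivial stabilizer, or
meets $\Sigma$ transversely in a single point. We always choose the disks
in this way.
\end{remark}

\begin{proposition}\label{finite}
Let $(B,t)$ be a free tangle with $n \geq 2$ strings. Let $G$ be a finite
group of diffeomorphisms of $(B,t)$ that acts transitively on the
strings, and contains a non-trivial orientation-preserving element. Then
$t$ is split.
\end{proposition}

\begin{proof}
By Theorem \ref{linear}, we may assume that $G \subset O(3)$. If the
rotation subgroup of $G$ is transitive on the strings, we replace $G$ by
that subgroup. If not, it has two orbits, which are exchanged by every
orientation-reversing element. A reflection in $G$ would then preserve no
string, so its mirror would miss $t$ and split the tangle. Thus we may
assume that $G$ has no reflections, and use the notation above.

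An element that fixes a point of a string preserves that string. Since $n
\geq 2$, it follows that $o \notin t$. No non-trivial element fixes a
string pointwise, because the string would then be a diameter. So the
stabilizer of a string acts faithfully on an arc, and has order at most
$2$. If it has order $2$, its generator fixes a point other than $o$ and
is a half-turn. This leaves two cases:
\begin{enumerate}
\item[(a)] $|G| = n$, and $t$ misses $\Sigma$.
\item[(b)] $|G| = 2n$, and each string is reversed by a half-turn and
meets $\Sigma$ once.
\end{enumerate}

Let $H = E(t)$, and let $\Pi = \pi_1((H \setminus \Sigma)/G)$, with a
basepoint near $o$. For a small round sphere $S_o$ about $o$, let $\Phi =
\pi_1((S_o \setminus \Sigma)/G)$. This is the group of a non-compact
surface, so it is free. The components of $\Sigma \cap H$ are a star
containing $o$ and, in case (b) only, some segments.

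\begin{claim}\label{structure}
$\Pi = \Phi * \Lambda$, where $\Lambda$ is free and has a basis that
includes a meridian of each segment in $(\Sigma \cap H)/G$ not containing
the image of $o$.
\end{claim}

\begin{proof}
Cut $H$ into balls along an invariant family of disks. By Theorem
\ref{linear}, applied to its stabilizer, each ball meets $\Sigma$ in a
connected set or not at all. Now reglue along the disks that meet
$\Sigma$. Every component of $\Sigma \cap H$ is a tree, so the balls that
it meets are glued in the pattern of a tree, and form a single ball. We
have now cut $H$ into balls along disks that miss $\Sigma$ and have
trivial stabilizers, and each ball contains at most one component of
$\Sigma \cap H$.

Apply Theorem \ref{linear} to these new balls, remove $\Sigma$, and take
quotients. The ball containing $o$ gives a space with fundamental group
$\Phi$. A ball containing one of the segments gives an infinite cyclic
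group, generated by the meridian of the segment's image. All other balls
have trivial stabilizers and give the trivial group. These spaces are
glued along disks, so van Kampen's theorem completes the proof.
\end{proof}

\begin{claim}\label{primitive}
$\Lambda$ is infinite cyclic, with generator $x$, say. The image $\mhat
\in \Pi$ of a component of $\bdy P_1$ is conjugate to $(x
\varphi^{-1})^{\pm 1}$ for some $\varphi \in \Phi$.
\end{claim}

\begin{proof}
Up to homotopy, $(B \setminus \Sigma)/G$ is obtained from $(H \setminus
\Sigma)/G$ by attaching a single disk along $\mhat$. This is clear in
case (a). In case (b), the closed neighborhood of $t_1$ is a ball that
meets $\Sigma$ in a diameter. The complement of this diameter deformation
retracts equivariantly to the twice-punctured boundary sphere. That
sphere consists of $P_1 \setminus \Sigma$ and two disks in $\bdy B$,
which the half-turn exchanges. So again one disk is attached in the
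quotient.

On the other hand, $B \setminus \Sigma$ deformation retracts radially to
$S_o \setminus \Sigma$. Hence the composition
$$\Phi \longrightarrow \Phi * \Lambda \longrightarrow
(\Phi * \Lambda)/\ncl{\mhat}$$
is an isomorphism. By abelianizing, we see that $\Lambda$ has rank at
most one. Also $\mhat \neq 1$, because it lifts to a loop that is
essential in $H$. So $\Lambda$ cannot be trivial.

Let $\varphi \in \Phi$ have the same image as $x$ in the quotient. The
quotient map is then the retraction $\Phi * \langle x \rangle \to \Phi$
that sends $x$ to $\varphi$, whose kernel is $\ncl{x\varphi^{-1}}$. Thus
$\mhat$ and $x \varphi^{-1}$ have the same normal closure in the free
group $\Pi$, and Theorem \ref{magnus} applies.
\end{proof}

Let $\tilde{G}$ be the group of all lifts of elements of $G$ to the
universal cover of $H$. It is an extension of $G$ by $\pi_1 H$. There is
a natural surjection $\Pi \to \tilde{G}$, which we denote by a bar. It
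maps $\Phi$ onto the stabilizer $G_0$ of a lift of $o$, and $G_0$
projects isomorphically to $G$.

Put $y = \bar{x} \bar{\varphi}^{-1}$. By Claim \ref{primitive}, $y$ lies
in $\pi_1 H$, and each of its conjugates in $\tilde{G}$ represents a
meridian. Since $\tilde{G}$ is generated by $G_0$ and $y$, the subgroup
$$M = \langle \, g y g^{-1} : g \in G_0 \, \rangle \subset \pi_1 H$$
is normal, and $\tilde{G} = M G_0$. As $G_0 \cap \pi_1 H$ is trivial, we
get $M = \pi_1 H$.

In case (a), we have found $n$ meridians that generate $\pi_1 H$. In case
(b), consider the segment of $\Sigma \cap H$ that leaves $N(t_1)$ on the
side away from $o$. Its isotropy group has order $2$. By Claims
\ref{structure} and \ref{primitive}, we may take $x$ to be a meridian of
its image. Then $\bar{x}$ is an involution that projects to a half-turn
in $G$. The element $\bar{\varphi} \in G_0$ has the same projection, so
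it is an involution as well, and
$$\bar{\varphi} \, y \, \bar{\varphi}^{-1} = \bar{\varphi} \, \bar{x}
= y^{-1}.$$
Thus the $2n$ generators of $M$ come in inverse pairs, and again $n$
meridians generate $\pi_1 H$.

These $n$ generators of a free group of rank $n$ are a basis. They
generate $H_1(H)$, so there is one for each string. By Lemma
\ref{kneser}, $t$ is split.
\end{proof}

\begin{remark}
The algebra in Claim \ref{primitive} is the case of the surjectivity
problem of Cohen and Rourke \cite{cr} in which the coefficient group is
free. The purpose of removing $\Sigma$ is to replace the finite group $G$
by the free group $\Phi$.
\end{remark}

\section{Proof of Theorem \ref{main}}

The main step is to find a finite group to which Proposition \ref{finite}
applies. In general $\Aut(t)$ is infinite modulo inner automorphisms, so
we will find this group acting on a smaller tangle.

Let $t$ be a free tangle with $n \geq 2$ strings that is not split, and
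let $H = E(t)$. Since the $m_i$ are a basis of $H_1(H)$, none of them is
a proper power, and no two have conjugate non-trivial powers. As $\pi_1
H$ is free, this says that $(H,P)$ is a pared manifold. Furthermore,
every essential disk in $H$ meets $m_1 \cup \cdots \cup m_n$ at least
twice. Indeed, a disk that meets this set only once makes one string
parallel into $\bdy B$ in the complement of the others, and then $t$ is
split.

\begin{define}
An annulus properly embedded in $H$ is {\em essential} if it is
incompressible, has boundary in $S$, and is not parallel into $S$. For
example, an annulus parallel to $P_i$ is essential. For a submanifold $Q
\subset H$, we make the same definition with $Q \cap S$ in place of $S$.
\end{define}

The two properties of $(H,P)$ noted above are the hypotheses needed for
the theory of Jaco--Shalen \cite{js} and Johannson \cite{johannson}. We
use its form for pared manifolds, found in \cite[Sections 2.9, 2.11, 5.2,
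5.3]{cmc}. Part (3) below is \cite[Theorem 24.2]{johannson}.

\begin{theorem}\cite{js, johannson}\label{jsj}
There is a compact submanifold $V \subset H$, containing a neighborhood
of $P$, whose frontier is a union of essential annuli, such that
\begin{enumerate}
\item each component of $V$ is a solid torus, or an $I$-bundle that meets
$S$ in its $\bdy I$-bundle;
\item each essential annulus in a component of $\overline{H \setminus V}$
is parallel to a frontier annulus of that component; and
\item each homotopy equivalence of the pair $(H,P)$ is homotopic, as a
map of pairs, to a map $f$ with $f^{-1}(V) = V$ that restricts to a
homotopy equivalence of $V$ and to a homeomorphism of $\overline{H
\setminus V}$.
\end{enumerate}
\end{theorem}

We also need the following standard consequence of Thurston's
hyperbolization theorem and Mostow--Prasad rigidity, applied to the
double of $H$ along $S$.

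\begin{theorem}\cite{morgan}\label{rigid}
Suppose that every essential annulus in $H$ is parallel to a component of
$P$, and that $H$ is not an $I$-bundle with $\bdy I$-bundle $S$. Then $H
\setminus P$ has a complete hyperbolic metric of finite volume, with
totally geodesic boundary. Its isometry group is finite, and every
homeomorphism of $(H,P)$ is properly homotopic on $H \setminus P$ to an
isometry.
\end{theorem}

\begin{proposition}\label{splits}
A free, homogeneous tangle with $n \geq 2$ strings is split.
\end{proposition}

\begin{proof}
Suppose that $t$ is not split, and take $V$ as in Theorem \ref{jsj}. Call
the components of $V$ and of $\overline{H \setminus V}$ {\em pieces}.
Every properly embedded annulus separates $B$, so the graph dual to the
frontier of $V$ is a finite tree. Its vertices are of two colors,
according to whether or not the piece lies in $V$.

Since $H$ is aspherical, each element of $\Aut(t)$ is induced by a
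homotopy equivalence of $H$ that restricts to a homeomorphism of $P$.
This is a homotopy equivalence of the pair. Deform it as in Theorem
\ref{jsj}(3), and call the resulting maps {\em admissible}. An admissible
map induces a color-preserving automorphism of the tree, and sends each
piece to a piece with the same Euler characteristic. The center of a
finite tree is a vertex or an edge. So some piece $Q$ is preserved by all
admissible maps.

Let $A_1, \ldots, A_k$ be the frontier annuli of $Q$, together with the
components of $P$ that lie in $Q$. Let $B_j$ be the closure of the
component of $B \setminus A_j$ on the side away from $Q$. The
intersection $B_j \cap \bdy B$ is either two disks or an annulus. In the
first case, $(B_j, A_j)$ is homeomorphic to $(D^2 \times I, \bdy D^2
\times I)$, so $\chi(B_j) = 1$; we call $B_j$ a {\em tube}. In the second
case, $\bdy B_j$ is a torus and $\chi(B_j) = 0$. The rest of $B$ is then
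a $2$-handle attached along $A_j$, so the core of $A_j$ generates
$H_1(B_j)$.

\begin{claim}\label{tubes}
The admissible maps permute $A_1, \ldots, A_k$ transitively, and every
$B_j$ is a tube.
\end{claim}

\begin{proof}
First we check that each $B_j$ contains a string. If it does not, then
$A_j$ is a frontier annulus and $B_j \subset H$. If $B_j$ is a tube, then
$A_j$ is compressible. Otherwise $B_j$ is a solid torus whose homology is
generated by the core of $A_j$, and $A_j$ is parallel into $S$. Both are
impossible for an essential annulus.

Given $j$ and $j'$, homogeneity provides an admissible map that takes the
meridian of a string in $B_j$ to that of a string in $B_{j'}$. It
preserves $Q$, so it takes $A_j$ to $A_{j'}$, and matches the pieces and
strings in $B_j$ with those in $B_{j'}$. Now $\chi(B_j)$ is the number of
strings in $B_j$ plus the sum of the Euler characteristics of the pieces
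in $B_j$. Hence $\chi(B_j) = \chi(B_{j'})$.

So either all of the $B_j$ are tubes, or none is. In the latter case, the
equation
$$1 = \chi(B) = \chi(Q) + \sum_{j=1}^k \chi(B_j)$$
shows that the handlebody $Q$ is a ball. This is absurd, since $A_1$ is
incompressible.
\end{proof}

The cores of the tubes form a free tangle $t'$ with $k$ strings, whose
exterior is $Q$. In particular, $\chi(Q) = 1-k$.

\begin{claim}\label{center}
The tangle $t'$ has at least two strings, is not split, and satisfies the
hypotheses of Theorem \ref{rigid}. Moreover, $Q$ is a component of
$\overline{H \setminus V}$.
\end{claim}

\begin{proof}
If $k=1$, then $Q$ is a solid torus, and $A_1$ is parallel through $Q$
into $S$. This is impossible if $A_1$ is a frontier annulus. If $A_1
\subset P$, it gives $Q = H$ and $n=1$. So $k \geq 2$, and $Q$ is not a
solid torus.

The boundary curves of $Q \cap S$ are essential in $H$. Therefore $Q \cap
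S$ is $\pi_1$-injective in the incompressible surface $S$, and $t'$ is
not split.

Suppose that $Q$ is an $I$-bundle with $\bdy I$-bundle $Q \cap S$. Its
base has $k$ boundary components and Euler characteristic $1-k$, so it is
a projective plane with $k$ holes. Filling in the tubes then gives
$H_1(B) = \ZZ/2$, which is false. By Theorem \ref{jsj}(1), $Q$ is a
component of $\overline{H \setminus V}$, and Theorem \ref{jsj}(2) gives
the remaining hypothesis.
\end{proof}

By Theorem \ref{jsj}(3), the admissible maps restrict to homeomorphisms
of $Q$. By Claim \ref{tubes} and Theorem \ref{rigid}, a finite group $G$
of isometries permutes the $k$ cusps of $Q$ transitively. Remove
invariant cusp neighborhoods. Then $G$ acts on $Q$, and acts on the $A_j$
by isometries of flat annuli. This action extends linearly over the
tubes, giving an action on $(B,t')$ that is transitive on the strings.

If $k \geq 3$, then $|G| \geq 3$. If $k=2$, then $Q$ has genus two. Its
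hyperelliptic involution acts on homology by $-1$, and preserves every
simple closed curve in $\bdy Q$ up to isotopy \cite{hs}. So it yields a
non-trivial element of $G$ that preserves each $A_j$, and $|G| \geq 4$.
In both cases, $G$ has a non-trivial orientation-preserving element.
Proposition \ref{finite} now says that $t'$ is split, contradicting Claim
\ref{center}.
\end{proof}

\begin{theorem}\label{tangle}
A free, homogeneous tangle is trivial.
\end{theorem}

\begin{proof}
Cut the tangle $t$ along splitting disks until no part is split. The
parts are free tangles, and
$$\pi_1 E(t) = F_1 * \cdots * F_r,$$
where $F_j$ is the group of the $j$-th part. We will show that every part
is homogeneous.

Let $\alpha \in \Aut(t)$. By the Kurosh subgroup theorem, $\alpha(F_j)$
is the free product of a free group and of some of its intersections with
conjugates of the $F_l$. The image of each meridian in $F_j$ is
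conjugate, within $\alpha(F_j)$, into one of these intersections. By
Lemma \ref{kneser}, the free product has only one non-trivial factor. So
$\alpha(F_j)$ lies in a conjugate of some $F_l$. The same holds for
$\alpha^{-1}$, and distinct conjugates of the factors meet trivially.
Hence $\alpha(F_j)$ is equal to a conjugate of $F_l$.

Now take two strings of the $j$-th part, and choose $\alpha$ that sends
the class of the first meridian to that of the second. Then $l=j$, and
after conjugating we have $\alpha(F_j) = F_j$. Elements of $F_j$ that are
conjugate in $\pi_1 E(t)$ are conjugate in $F_j$. So the restriction of
$\alpha$ permutes the classes of meridians in $F_j$, and the $j$-th part
is homogeneous.

By Proposition \ref{splits}, each part has just one string. Thus $t$ is
free and totally split, hence trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In the ball $E(T)$, the link $L$ forms a free tangle with exterior $E(L
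\cup T)$. If this tangle is trivial, it is homeomorphic to $n$ vertical
arcs in $D^2 \times I$, and any permutation of these arcs is realized by
a homeomorphism. So (1) implies (2). Clearly (2) implies (3), and (3)
implies (1) by Theorem \ref{tangle}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{inversions}]
A strong inversion that preserves $T$ and fixes a leaf exchanges the two
arcs of $K \setminus T$ adjacent to that leaf. Since $K$ is connected,
these inversions generate a group that is transitive on the arcs. Now
apply Theorem \ref{main}.
\end{proof}

\begin{remark}
For every $n \geq 2$, Theorem \ref{tangle} fails if two orbits of strings
are allowed. Take a trefoil with its upper tunnel, and remove a
neighborhood of one of the two arcs of the knot. What remains is a free
tangle with an unknotted string $s$, coming from the tunnel, and a
knotted string $s'$. In the $(n-1)$-fold cyclic cover of the ball
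branched along $s$, the preimage of $s \cup s'$ is a free tangle with $n$
strings, on which the deck group has two orbits. It is not trivial.
Otherwise the lifts of $s'$ would have a handlebody exterior, and its
quotient $E(s')$ would be a solid torus, by \cite[Theorem 4.3]{futer}.
\end{remark}

The algebraic hypothesis also gives a statement about {\em cyclic
presentations}, those in which the relators are the $n$ shifts of one
word under $x_i \mapsto x_{i+1}$, with indices taken modulo $n$. The
problem of deciding which of them come from $3$-manifolds is discussed in
\cite{hw}.

\begin{corollary}\label{presentation}
If a cyclic presentation of the trivial group is read from a Heegaard
diagram of a closed, orientable $3$-manifold, then its relators are
conjugates of the elements of a basis of the free group.
\end{corollary}

\begin{proof}
By the Poincar\'e conjecture \cite{mt}, attaching $2$-handles to the
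handlebody along the relator curves produces a ball. The cocores of these
handles form a free tangle whose meridians are the relators. The shift
shows that it is homogeneous, so it is trivial.
\end{proof}

The topological hypothesis cannot be omitted here. Higman's cyclic
presentation with three generators and relations $x_i^{-1} x_{i+1} x_i =
x_{i+1}^2$ defines the trivial group \cite{higman}, but none of its
relators belongs to a basis.

\section{Proof of Theorem \ref{compress}}

We now consider tangles that need not be free. We will use Jaco's handle
addition lemma, together with a familiar fact about disks.

\begin{theorem}\cite{jaco}\label{handle}
Let $M$ be a compact, orientable, irreducible $3$-manifold with
compressible boundary, and let $c \subset \bdy M$ be a simple closed
curve such that $\bdy M \setminus c$ is incompressible. Then attaching a
$2$-handle along $c$ gives a manifold with incompressible boundary.
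\end{theorem}

\begin{lemma}\label{one-disk}
Let $M$ be a compact, orientable, irreducible $3$-manifold, and $F$ a
subsurface of $\bdy M$. Let $D \subset M$ be a disk whose boundary is a
non-separating curve in $F$. Suppose that the surface $F'$ obtained by
compressing $F$ along $D$ is incompressible in $M$ cut along $D$. Then
every compressing disk for $F$ is isotopic either to $D$, or to a disk
that cuts off a solid torus with meridian disk $D$.
\end{lemma}

\begin{proof}
Let $D_+, D_- \subset F'$ be the two copies of $D$. Isotope a compressing
disk $D'$ so that $\bdy D'$ meets $\bdy D$ minimally in $F$, and $D \cap
D'$ contains no circles. Suppose that $D \cap D'$ is non-empty. An
outermost subdisk of $D'$ meets $F$ in an arc with both ends on $D_+$,
say. Since $F'$ is incompressible, this arc and an arc of $\bdy D_+$
bound a disk $\delta \subset F'$ whose interior misses $D_+$. By
minimality, $\delta$ contains $D_-$. Again by minimality, every arc of
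$\bdy D'$ that starts on $D_-$ must end on $D_+$. So $\bdy D'$ meets
$D_+$ more often than $D_-$, which is impossible.

Thus $D'$ misses $D$, and is parallel to a disk in $F'$ that contains one
or both of $D_\pm$. These are the two conclusions.
\end{proof}

\begin{define}
A {\em spanning polygon} for a tangle $(B,t)$ with $n$ strings is an
embedded $2n$-gon in $B$, with interior in the interior of $B$, whose
sides are alternately the strings of $t$ and arcs in $\bdy B$.
\end{define}

\begin{theorem}\label{cyclic}
Let $(B,t)$ be a tangle with $n \geq 2$ strings, which are permuted
cyclically by an orientation-preserving diffeomorphism $\rho$ of order
$n$. Then $E(t)$ has compressible boundary if and only if $t$ is totally
split, or has a spanning polygon on which $\rho$ acts as a rotation.
\end{theorem}

\begin{proof}
A splitting disk compresses $\bdy E(t)$. So does a spanning polygon,
since its boundary crosses each meridian once. This proves one direction.

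For the other, we may assume that $\rho$ is a rotation. Its axis $a$
misses $t$, since $\rho$ preserves no string. Write $\Bhat$, $\ahat$, and
$\that$ for the images of $B$, $a$, and $t$ in the quotient. Then $\ahat$
is an unknotted arc in the ball $\Bhat$. Complete $\Bhat$ to $S^3$ by a
ball $B'$, and complete $\ahat$ to an unknot $O$ by an unknotted arc $a'
\subset B'$. Let $Z$ be the exterior of the single arc $\that$ in
$\Bhat$, and let $\mhat \subset \bdy Z$ be its meridian. Thus $Z$ is a
knot exterior, in which $\ahat$ is properly embedded. There are two
cases, treated in the next two claims.

\begin{claim}\label{case-one}
If $\bdy Z \setminus \ahat$ is compressible in $Z \setminus \ahat$, then
$t$ is totally split.
\end{claim}

\begin{proof}
Take a compressing disk. If its boundary is essential in the torus $\bdy
Z$, then $Z$ is a solid torus, and the disk cuts it into a ball
containing $\ahat$. Otherwise its boundary encloses both ends of $\ahat$,
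and again it cuts off a ball containing $\ahat$. The arc $\ahat$ is
unknotted in this ball, because $O$ has no non-trivial summand. Hence
$\ahat$ is parallel into $\bdy Z$. In $M = Z \setminus N(\ahat)$, the
parallelism gives a disk $D$ that crosses the meridian $\mu$ of $\ahat$
once. Cutting $M$ along $D$ gives a copy of $Z$.

Suppose that $Z$ is a solid torus. Then $Z$ is the union, along a disk,
of a solid torus missing $\ahat$ and a ball in which $\ahat$ is
unknotted. Their preimages are a collection of solid tori and a ball,
glued along disks. So $t$ is free. It is also homogeneous, and is
therefore trivial by Theorem \ref{tangle}.

Now suppose that $Z$ is not a solid torus, so that $\bdy Z$ is
incompressible in $Z$. Attaching a $2$-handle to $M$ along $\mhat$ gives
the solid torus $\Bhat \setminus N(\ahat)$. By Theorem \ref{handle}, some
essential disk in $M$ misses $\mhat$. By Lemma \ref{one-disk}, this disk
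either is isotopic to $D$, or cuts off a solid torus whose meridian disk
is isotopic to $D$. In the second case, $\mhat$ cannot lie on that solid
torus, since $\pi_1 Z$ would then be a free factor of $\pi_1(\Bhat
\setminus N(\ahat)) = \ZZ$. So in both cases $\bdy D$ can be isotoped off
$\mhat$.

Put the curves $\bdy D$, $\mu$, and $\mhat$ in pairwise minimal position.
Then $D$ crosses $\mu$ once and misses $\mhat$, so $\ahat$ is parallel
into $\bdy \Bhat$ in the complement of $\that$. It follows that some disk
cuts off from $\Bhat$ a ball that contains $\that$ and misses $\ahat$.
This ball lifts to $n$ disjoint balls, each containing one string.
\end{proof}

\begin{claim}\label{case-two}
If $\bdy E(t)$ is compressible, but $\bdy Z \setminus \ahat$ is
incompressible in $Z \setminus \ahat$, then $t$ has a spanning polygon on
which $\rho$ acts as a rotation.
\end{claim}

\begin{proof}
By Theorem \ref{elt} and the first remark of Section \ref{finite-sec},
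some compressing disk for $\bdy E(t)$ projects to an embedded disk $\Dhat
\subset Z$ that meets $\ahat$ at most once, transversely. The curve $\bdy
\Dhat$ cannot bound a disk in $\bdy Z$ containing fewer than two ends of
$\ahat$, since such a disk would have disks as its preimage. By
hypothesis, then, $\Dhat$ meets $\ahat$ exactly once. By parity, $\bdy
\Dhat$ cannot bound a disk containing both ends. So $Z$ is a solid torus,
and $\Dhat$ is a meridian disk.

Let $W = \overline{S^3 \setminus Z}$. This solid torus is $B'$ with a
$1$-handle attached, and $\mhat$ bounds the cocore of the handle. Let $R$
be the ball $Z \setminus N(\Dhat)$. The complementary ball $R'$ is $W$
with a $2$-handle attached along $\bdy \Dhat$. It meets $O$ in two arcs,
namely $a'$ and the cocore $b$ of the $2$-handle.

As in Lickorish's work on prime tangles \cite{lickorish}, consider the
four-punctured sphere $\bdy R \setminus O$. Its fundamental group does
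not inject into $\pi_1(S^3 \setminus O) = \ZZ$, so it compresses in $R
\setminus O$ or in $R' \setminus O$. A compressing disk in $R \setminus
O$ could be pushed off the two copies of $\Dhat$, since each of them is a
neighborhood of a puncture. Its boundary would be essential in $\bdy Z
\setminus \ahat$, because a disk in $\bdy Z$ cannot contain $\bdy \Dhat$.
This contradicts the hypothesis.

Hence a disk in $R'$ separates $a'$ from $b$. Neither arc is knotted,
since $O$ is the unknot. So $b$ is parallel into $\bdy R'$ along a disk
that misses $a'$. Removing $N(b)$, we obtain a disk in $W \setminus a'$
whose boundary crosses $\bdy \Dhat$ exactly once.

Apply Lemma \ref{one-disk} to $W \setminus N(a')$, the surface $\bdy W
\setminus N(a')$, and the disk bounded by $\mhat$. The compressed surface
is the annulus $\bdy B' \setminus N(a')$, which is incompressible. The
disk that we just found is non-separating, so its boundary is isotopic to
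$\mhat$ in $\bdy Z \setminus \ahat$. Therefore we can isotope $\Dhat$,
still meeting $\ahat$ once, so that its boundary crosses $\mhat$ once. It
then extends to a disk in $\Bhat$ bounded by $\that$ and an arc of $\bdy
\Bhat$. The preimage of this disk is the required polygon.
\end{proof}

The two claims prove the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compress}]
Let $B = E(\tau)$ and $t = K \cap B$. Then $E(t) = E(K \cup \tau)$, and
$\psi$ exchanges the two strings of $t$. In each of the three listed
cases, the boundary is compressible. Conversely, suppose that it is
compressible. By Theorem \ref{cyclic}, either a disk separates the two
strings, or they are opposite sides of a band $\Delta$ that $\psi$
rotates by half a turn.

If the strings are unknotted, then $t$ is trivial in both situations.
Thus $\bdy B$ is a bridge sphere, and $\tau$ is the core of the rational
tangle on its other side. By the uniqueness of two-bridge spheres
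\cite{schubert}, this is case (1). If one string is knotted, so is the
other, and we are in case (2) or (3). In case (2), the two strings give
two non-trivial summands of $K$.

It remains to show that $K$ is a satellite in case (3). Let $U = D^2
\times I$ be an invariant closed neighborhood of $\Delta$ in $B$, in
which the strings are vertical. Its two ends $U_0, U_1 \subset \bdy B$
are exchanged by $\psi$. Let $B' = \overline{N(\tau)}$. Then $Y = B' \cup
U$ is a knotted solid torus containing $K$. Since $K$ meets the meridian
disk $U_0$ twice, its winding number is even, and it is not a core of
$Y$. We must check that $\bdy Y$ is incompressible in $Y \setminus K$.

The curves $\bdy U_0$ and $\bdy U_1$ are parallel in $\bdy B' \setminus
K$. Suppose that they bound disks in $B' \setminus K$. Such a disk
separates the two arcs of $K \cap B'$, so one of these arcs has both ends
in $U_0$. But $\psi$ preserves each of the arcs, because it fixes the
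endpoints of $\tau$, and it exchanges $U_0$ with $U_1$. This is a
contradiction.

So the twice-punctured disks $U_i \setminus K$ are incompressible in $B'
\setminus K$. Hence $\pi_1(Y \setminus K)$ is an HNN extension of the
free group $\pi_1(B' \setminus K)$, and the meridian $\bdy U_0$ of $Y$
has infinite order in it. A longitude of $Y$ generates $\pi_1 Y$. It
follows that $\pi_1(\bdy Y)$ injects into $\pi_1(Y \setminus K)$, as
required.

Finally, hyperbolic knots and torus knots are neither composite nor
satellites, and an irreducible $3$-manifold with incompressible boundary
has a freely indecomposable fundamental group.
\end{proof}

\begin{remark}
Cases (2) and (3) both occur. For (2), start with the upper tunnel of a
two-bridge knot and tie a symmetric pair of local knots in the two arcs.
For (3), take a two-strand cable of a non-trivial strongly invertible
knot, and let $\tau$ be the short arc of the axis that joins the two
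strands.
\end{remark}

\end{document}
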